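\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{An elementary proof of asymptotic axial symmetry for parabolic equations in balls and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salda\~na and Weth proved that a bounded solution of a rotationally invariant, fully nonlinear parabolic Dirichlet problem in a ball or an annulus is asymptotically foliated Schwarz symmetric if its initial profile satisfies one nontrivial reflection inequality. We give a short, self-contained proof of this theorem in which the only analytic tool is the weak comparison principle. Harnack inequalities, H\"older estimates and maximum principles for small domains are not used, and the symmetry axis is found as the direction of a first moment. The boundedness hypotheses of the fully nonlinear theorem are not needed.
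\end{abstract}

\section{Introduction}

Let $B\subset\R^N$, $N\ge 2$, be an open ball or annulus with center $0$, and let $u$ be a global solution of
\begin{equation}\label{semi}
\begin{aligned}
u_t&=\Delta u+f(t,|x|,u) &&\quad\text{in } B\times(0,\infty),\\
u&=0 &&\quad\text{on } \partial B\times(0,\infty),\\
u(\cdot,0)&=u_0 &&\quad\text{in } B.
\end{aligned}
\end{equation}
We are interested in the shape of its limit profiles, the elements of
\[
\omega(u):=\{z\in C(\overline B): u(\cdot,t_n)\to z \text{ uniformly for some sequence } t_n\to\infty\}.
\]
For bounded nonnegative solutions in a ball, with $f$ nonincreasing in $|x|$, Pol\'a\v{c}ik \cite{P07} showed that these profiles are radial. This fails in general for annuli and for sign-changing solutions. Salda\~na and Weth \cite{SW12} found that a weaker symmetry survives under a simple condition on $u_0$.

Let $S$ be the unit sphere of $\R^N$. For $e\in S$ and $z\in C(\overline B)$ put
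\[
\sigma_e x:=x-2(x\cdot e)e,\qquad B(e):=\{x\in B: x\cdot e>0\},\qquad z_e:=z-z\circ\sigma_e .
\]
The function $z$ is \emph{foliated Schwarz symmetric} with respect to $p\in S$ if it depends only on $|x|$ and on the angle between $x$ and $p$, and is nonincreasing in this angle. Equivalently,
\begin{equation}\label{fss}
z(x)\ge z(y)\qquad\text{whenever } x,y\in B,\quad |x|=|y|,\quad x\cdot p\ge y\cdot p .
\end{equation}
For problem \eqref{semi} the result reads as follows.

\begin{theo}[Salda\~na--Weth]\label{thm:semi}
Let $f=f(t,r,u)$ be continuous, and locally Lipschitz in $u$ uniformly in $(t,r)$. Let $u\in C^{2,1}(B\times(0,\infty))\cap C(\overline B\times[0,\infty))$ solve \eqref{semi}, and suppose that
\begin{itemize}
\item[(U1)] $(u_0)_e\ge0$ and $(u_0)_e\not\equiv0$ in $B(e)$ for some $e\in S$;
\item[(U2)] $u$ is bounded.
\end{itemize}
Then there is $p\in S$ such that every $z\in\omega(u)$ is foliated Schwarz symmetric with respect to $p$.
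\end{theo}

The main theorem of \cite{SW12} is a fully nonlinear version of this statement, see Theorem~\ref{thm:main} below. Its proof in \cite{SW12} is a rotating plane argument, a method used for elliptic equations in \cite{PW}. The analytic part relies on three substantial results from \cite{P07}: a Harnack inequality of Krylov--Safonov type, H\"older estimates up to the boundary, and a theorem on asymptotic positivity, which in turn rests on a maximum principle for domains of small measure. The geometric part combines a lemma on periodic functions, an extension of a result of Brock \cite{B}, and a reduction to two-dimensional subspaces. Subsequent work on Neumann problems \cite{SW15} and on unbounded domains \cite{FSW} also uses Harnack inequalities, parabolic regularity and this geometric characterization.

We keep the rotating plane strategy, but replace both parts by elementary arguments. On the analytic side, we construct a subsolution $\ee^{-\gamma t}\phi(x)$ in $B(e)$ with $\phi$ \emph{strictly negative on the boundary}. It fits below functions with a small negative part, and it forces that negative part to decay. The function $\phi$ is obtained by integrating moving bumps in time. On the geometric side, we name the axis in advance: it is the direction of $\int_B x\,z(x)\,dx$ for any nonradial $z\in\omega(u)$. The rotation of planes then reduces to the connectedness of a hemisphere.

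Several of the ideas have precedents. Proposition~\ref{prop:stab} is a variant of Pol\'a\v{c}ik's theorem on asymptotic positivity \cite[Theorem 3.7]{P07}, and the underlying mechanism is his: a subsolution on a fixed ball limits the decay rate of the positive part, while the negative part decays faster in a thin boundary layer. Subsolutions that are negative on the lateral boundary appear in \cite{P05}, where they are built from the solution itself. Explicit concave weights near the boundary of a half domain, and the rotation of all half domains onto a fixed one, are used in \cite{FSW}. The bump in Lemma~\ref{lem:bump} is a classical type of barrier from the proof of the strong maximum principle, cf.\ \cite[Chapter II]{L}. Extremal operators are combined with rotating planes in \cite{BLP}. The passage from reflection inequalities to \eqref{fss} is standard \cite{B,W}, and barycenters occur in a related symmetry argument for convex bodies in \cite[Section 5]{S}.

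Section~\ref{sec:frame} states the general theorem. Section~\ref{sec:geo} contains the geometric argument and Section~\ref{sec:lin} the subsolutions. The two are put together in Section~\ref{sec:proof}. None of the proofs uses a result from the works just cited.

\section{The framework}\label{sec:frame}

As in \cite{SW12}, we study the problem
\begin{equation}\label{P}
\begin{aligned}
u_t&=F(t,x,u,\nabla u,D^2u) &&\quad\text{in } B\times(0,\infty),\\
u&=0 &&\quad\text{on } \partial B\times(0,\infty),\\
u(\cdot,0)&=u_0 &&\quad\text{in } B.
\end{aligned}
\end{equation}
Here $F$ is a real function on $[0,\infty)\times\overline B\times\cB$, and $\cB\subset\R\times\R^N\times\R^{N\times N}$ is open and convex. A classical solution is a function $u\in C^{2,1}(B\times(0,\infty))\cap C(\overline B\times[0,\infty))$ such that $(u,\nabla u,D^2u)$ takes values in $\cB$ and \eqref{P} holds pointwise. The hypotheses of \cite{SW12} are the following.
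\begin{itemize}
\item[(F1)] \emph{Reflection invariance.} If $R=\sigma_e$ with $e\in S$ and $(s,v,q)\in\cB$, then $(s,Rv,RqR)\in\cB$ and $F(t,Rx,s,Rv,RqR)=F(t,x,s,v,q)$ for $t>0$, $x\in B$.
\item[(F2)] \emph{Regularity.} $F$ is continuous. There is $\beta>0$ such that, for all $t\ge0$ and $x\in B$, the function $F(t,x,\cdot)$ is $\beta$-Lipschitz on $\cB$ (for the Euclidean norm) and differentiable in $q$.
\item[(F3)] \emph{Boundedness.} $(0,0,0)\in\cB$, and $F(\cdot,\cdot,0,0,0)$ is bounded.
\item[(F4)] \emph{Ellipticity.} There is $\alpha>0$ such that $\sum_{i,j}F_{q_{ij}}\xi_i\xi_j\ge\alpha|\xi|^2$ on $[0,\infty)\times B\times\cB$ for all $\xi\in\R^N$.
\end{itemize}

\begin{theo}\label{thm:main}
Assume (F1), (F2) and (F4), and let $u$ be a classical solution of \eqref{P} satisfying (U1). Then there is $p\in S$ such that every $z\in\omega(u)$ is foliated Schwarz symmetric with respect to $p$.
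\end{theo}

This is \cite[Theorem 2.1]{SW12} without its additional hypotheses (F3) and (U2). Under these two hypotheses the orbit of $u$ is relatively compact in $C(\overline B)$ by \cite[Proposition 2.7]{P07}, so that $\omega(u)$ is nonempty and attracts $u$. The proof in \cite{SW12} uses this compactness, whereas the proof below does not.

To obtain Theorem~\ref{thm:semi}, choose $K>\sup|u|$ and apply Theorem~\ref{thm:main} with $\cB=(-K,K)\times\R^N\times\R^{N\times N}$ and $F(t,x,s,v,q)=\trace q+f(t,|x|,s)$.

\section{A criterion for foliated Schwarz symmetry}\label{sec:geo}

For distinct points $x,y\in B$ with $|x|=|y|$ put $\nu(x,y):=(x-y)/|x-y|$. Since $2x\cdot(x-y)=|x-y|^2$, we have
\begin{equation}\label{two}
x\in B(e)\quad\text{and}\quad\sigma_e x=y\qquad\text{for } e=\nu(x,y).
\end{equation}

\begin{prop}\label{prop:geo}
Let $\cU\subset C(\overline B)$ and
\[
M:=\{e\in S: z_e\ge0\text{ in }B(e)\text{ for all }z\in\cU\}.
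\]
Suppose that
\begin{itemize}
\item[(i)] $M$ has nonempty interior in $S$;
\item[(ii)] if $e\in M$ and $z_e\not\equiv0$ for some $z\in\cU$, then $e$ is an interior point of $M$.
\end{itemize}
Then there is $p\in S$ such that all elements of $\cU$ are foliated Schwarz symmetric with respect to $p$.
\end{prop}

\begin{proof}
If all elements of $\cU$ are radial, any $p$ will do. Otherwise fix a nonradial $z\in\cU$ and put $m:=\int_B x\,z(x)\,dx$. Then $m\cdot e=\int_{B(e)}(x\cdot e)\,z_e(x)\,dx$ for all $e\in S$. Hence
\begin{equation}\label{moment}
m\cdot e\ge0\quad\text{for $e\in M$, with equality if and only if $z_e\equiv0$.}
\end{equation}

We claim that $m\ne0$. If $m=0$, then by (i) and \eqref{moment} there is a nonempty open set $O=-O\subset S$ such that $z=z\circ\sigma_e$ for all $e\in O$. Let $\Sigma\subset B$ be a sphere with center $0$ on which $z$ is not constant. For each $x\in\Sigma$, the set $\{y\in\Sigma\setminus\{x\}:\nu(x,y)\in O\}$ is open in $\Sigma$, and $z=z(x)$ on it by \eqref{two}. It is nonempty, as it contains $\sigma_ex$ for every $e\in O$ with $e\cdot x\ne0$. Thus every nonempty level set of $z|_\Sigma$ has interior points, and so $z(\Sigma)$ is countable. But $z(\Sigma)$ is a nondegenerate interval, because $\Sigma$ is connected. This proves the claim.

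Let $p:=m/|m|$ and $S^+:=\{e\in S:e\cdot p>0\}$. By \eqref{moment} we have $M\subset\overline{S^+}$, so $M\cap S^+$ is nonempty by (i). It is open by \eqref{moment} and (ii). Moreover $M$ is closed, since the elements of $\cU$ are continuous. As $S^+$ is connected, it follows that $M=\overline{S^+}$. If now $x\ne y$ are as in \eqref{fss}, then $\nu(x,y)\in M$. By \eqref{two}, every element of $\cU$ therefore satisfies \eqref{fss}.
\end{proof}

\section{Parabolic inequalities in a half domain}\label{sec:lin}

Throughout this section we fix $e\in S$ and write $U:=B(e)$. This set is connected because $N\ge2$. With $\alpha$ and $\beta$ from (F4) and (F2), define the extremal operator
\[
\cP v:=\min_{\alpha I\le A\le\beta I}\trace(AD^2v)-\beta|\nabla v|-\beta|v|,
\]
where $A$ runs over symmetric matrices. It is a pointwise minimum of linear operators with constant coefficients. Hence $\cP(cv)=c\,\cP v$ for constants $c\ge0$, and
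\begin{equation}\label{super}
\cP(v_1+v_2)\ge\cP v_1+\cP v_2,\qquad \cP\int_0^1v(\cdot,t)\,dt\ge\int_0^1\cP v(\cdot,t)\,dt
\end{equation}
for functions of class $C^2$.

We call $v\in C(\overline U\times[t_0,t_1])\cap C^{2,1}(U\times(t_0,t_1])$ a \emph{subsolution} if $v_t\le\cP v$ in $U\times(t_0,t_1]$, and a \emph{supersolution} if $v_t\ge\cP v$ there. The same terms are used on unbounded time intervals. By \eqref{super}, sums of subsolutions are subsolutions.

\begin{lemma}\label{lem:comp}
\begin{itemize}
\item[(a)] If $u$ and $\tilde u$ are classical solutions of \eqref{P}, with possibly different initial profiles, then $w:=u-\tilde u$ is a supersolution.
\item[(b)] Let $v$ be a subsolution and $w$ a supersolution on $[t_0,t_1]$. If $v\le w$ on $\overline U\times\{t_0\}$ and on $\partial U\times[t_0,t_1]$, then $v\le w$ on $\overline U\times[t_0,t_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
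(a) Fix $(x,t)$, and let $X_\theta\in\cB$, $0\le\theta\le1$, run along the segment from $(\tilde u,\nabla\tilde u,D^2\tilde u)$ to $(u,\nabla u,D^2u)$. The function $G(\theta):=F(t,x,X_\theta)$ is Lipschitz. To pass from $X_\theta$ to $X_{\theta+\delta}$, change first the matrix component and then the other two. For small $\delta>0$ the intermediate point lies in the open set $\cB$, and (F2) gives
\[
G(\theta+\delta)-G(\theta)\ge\delta\trace(A_\theta D^2w)+o(\delta)-\delta\beta(|w|+|\nabla w|).
\]
Here $A_\theta$ is the symmetric part of $F_q(t,x,X_\theta)$, and $\alpha I\le A_\theta\le\beta I$ by (F4) and (F2). Thus $G'\ge\cP w$ almost everywhere, and $w_t=G(1)-G(0)\ge\cP w$.

(b) By \eqref{super}, $y:=w-v$ satisfies $y_t\ge\cP w-\cP v\ge\cP y$. A negative minimum of $\ee^{-2\beta t}y$ would be attained in $U\times(t_0,t_1]$. At that point $\nabla y=0$, $D^2y\ge0$ and $2\beta y\ge y_t\ge\cP y\ge\beta y$, which contradicts $y<0$.
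\end{proof}

We now construct the subsolutions, beginning with a bump that moves along a path.

\begin{lemma}\label{lem:bump}
Let $\xi:[0,1]\to\R^N$ be smooth, $r>0$, and $\psi(x,t):=\max\{r^2-|x-\xi(t)|^2,0\}$. Then $\psi^3$ is of class $C^2$, and there is $\lambda>0$ such that
\[
\partial_t(\psi^3)\le\cP(\psi^3)+\lambda\psi^3\qquad\text{in }\R^N\times[0,1].
\]
In particular, $\ee^{-\lambda t}\psi^3$ is a subsolution.
\end{lemma}

\begin{proof}
The function $s\mapsto\max\{s,0\}^3$ is $C^2$, and all terms vanish where $\psi=0$. Elsewhere, with $y:=x-\xi(t)$,
\[
\partial_t(\psi^3)=6\psi^2\,y\cdot\xi',\qquad\nabla(\psi^3)=-6\psi^2y,\qquad D^2(\psi^3)=24\psi\,y\otimes y-6\psi^2I .
\]
Since $|y|^2=r^2-\psi$ and $0<\psi\le r^2$, there is a constant $C>0$ with
\[
\cP(\psi^3)-\partial_t(\psi^3)\ge24\alpha r^2\psi-C\psi^2 .
\]
The right hand side is at least $-\lambda\psi^3$ for $\lambda:=C^2/(96\alpha r^2)$.
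\end{proof}

\begin{lemma}\label{lem:spread}
Let $g\in C(\overline U)$ with $g\ge0$ and $g\not\equiv0$. Then there is a subsolution $\zeta\in C^2(\R^N\times[0,1])$ such that
\[
\zeta=0\ \text{ on }\partial U\times[0,1],\qquad\zeta(\cdot,0)\le g\ \text{ in }\overline U,\qquad\zeta(\cdot,1)>0\ \text{ in }U.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in U$ with $g(x_0)>0$. Given $y\in U$, join $x_0$ to $y$ by a smooth path $\xi:[0,1]\to U$. Take $r>0$ smaller than the distance from the path to $\partial U$, and so small that $g(x)\ge r^6$ for $|x-x_0|\le r$. Lemma~\ref{lem:bump} yields a compactly supported subsolution $\zeta_y\ge0$ which has the first two properties and satisfies $\zeta_y(y,1)>0$. Countably many of the open sets $\{\zeta_y(\cdot,1)>0\}$, say those with $y=y_1,y_2,\dots$, cover $U$. The series
\[
\zeta:=\sum_{j\ge1}2^{-j}\bigl(1+\|\zeta_{y_j}\|_{C^2}\bigr)^{-1}\zeta_{y_j}
\]
converges in $C^2$ and has all the required properties.
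\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:phi}
There are $\gamma>0$ and $\phi\in C(\overline U)\cap C^2(U)$ such that $\phi<0$ on $\partial U$ and $\cP\phi+\gamma\phi\ge0$ in $U$. In particular, $\ee^{-\gamma t}\phi(x)$ is a subsolution.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bump}, applied to a constant path in $U$ and a small radius, gives $\lambda>0$ and $g\in C^2_c(U)$ with $g\ge0$, $g\not\equiv0$ and $\cP g+\lambda g\ge0$. Put $\gamma:=\lambda+1$ and $\cP_\gamma v:=\cP v+\gamma v$. Then $\cP_\gamma g\ge g$, and \eqref{super} holds for $\cP_\gamma$ as well. Let $\zeta$ be given by Lemma~\ref{lem:spread} for this $g$, and set
\[
\phi_0:=g+\int_0^1\ee^{\gamma t}\zeta(\cdot,t)\,dt .
\]
Then $\phi_0=0$ on $\partial U$, and in $U$ we have
\begin{equation}\label{strict}
\cP_\gamma\phi_0\ge g+\int_0^1\partial_t\bigl(\ee^{\gamma t}\zeta\bigr)\,dt=g-\zeta(\cdot,0)+\ee^{\gamma}\zeta(\cdot,1)>0 .
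\end{equation}

It remains to lower the boundary values. Let $R$ be the outer radius of $B$, and put $d_1(x):=x\cdot e$ and $d_2(x):=R^2-|x|^2$. If $B$ is an annulus with inner radius $R_0>0$, put also $d_3(x):=|x|^2-R_0^2$. Then $U$ is the set where all $d_i$ are positive, and
\[
|\nabla d_1|^2=1,\qquad|\nabla d_2|^2=4R^2-4d_2,\qquad|\nabla d_3|^2=4R_0^2+4d_3 .
\]
From $D^2(-\sqrt{d_i})=\frac14d_i^{-3/2}\,\nabla d_i\otimes\nabla d_i-\frac12d_i^{-1/2}D^2d_i$ we therefore obtain constants $c,C>0$ with
\[
\cP_\gamma\bigl(-\sqrt{d_i}\bigr)\ge c\,d_i^{-3/2}-C\,d_i^{-1/2}\qquad\text{in }U.
\]
The right hand side is bounded below and tends to $+\infty$ as $d_i\to0$. By \eqref{super}, the function $h:=1+\sum_i\sqrt{d_i}$ thus satisfies $\cP_\gamma(-h)\ge0$ in $U\setminus K$ for some compact set $K\subset U$. On $K$, the function $\cP_\gamma(-h)$ is bounded, and $\cP_\gamma\phi_0$ has a positive lower bound by \eqref{strict}. So for small $\delta>0$ the function $\phi:=\phi_0-\delta h$ satisfies
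\[
\cP_\gamma\phi\ge\cP_\gamma\phi_0+\delta\,\cP_\gamma(-h)\ge0\quad\text{in }U,\qquad\phi\le-\delta\quad\text{on }\partial U.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:stab}
Let $g\in C(\overline U)$ with $g\ge0$ and $g\not\equiv0$. Then there is $\epsilon>0$ with the following property. If $w$ is a supersolution on $[0,\infty)$ with $w=0$ on $\partial U\times[0,\infty)$ and $w(\cdot,0)\ge g-\epsilon$ in $\overline U$, then
\[
\liminf_{t\to\infty}w(x,t)\ge0\qquad\text{for all }x\in U.
\]
\end{prop}

\begin{proof}
Take $\zeta$ from Lemma~\ref{lem:spread} and $\gamma,\phi$ from Lemma~\ref{lem:phi}. The set $\{\phi\ge0\}$ is a compact subset of $U$, so $\zeta(\cdot,1)>\eta\phi$ on it for some $\eta>0$. On the rest of $\overline U$ we have $\zeta(\cdot,1)\ge0>\eta\phi$. Hence there is $\epsilon>0$ with
\[
\zeta(\cdot,1)-\epsilon\ee^{\beta}\ge\eta\phi\qquad\text{in }\overline U.
\]
Now let $w$ be as in the statement. Since $\zeta$ and $-\epsilon\ee^{\beta t}$ are subsolutions, Lemma~\ref{lem:comp}(b) gives $w\ge\zeta-\epsilon\ee^{\beta t}$ for $0\le t\le1$. In particular $w(\cdot,1)\ge\eta\phi$. A second comparison gives $w\ge\eta\,\ee^{-\gamma(t-1)}\phi$ for all $t\ge1$, and the assertion follows.
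\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $u$ be as in Theorem~\ref{thm:main}, and put
\[
\cM:=\{e\in S:z_e\ge0\text{ in }B(e)\text{ for all }z\in\omega(u)\}.
\]
A single lemma serves both to start and to continue the rotation.

\begin{lemma}\label{lem:open}
Let $z$ belong to the closure of $\{u(\cdot,t):t\ge0\}$ in $C(\overline B)$, and let $e\in S$. If $z_e\ge0$ and $z_e\not\equiv0$ in $B(e)$, then $e$ is an interior point of $\cM$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be given by Proposition~\ref{prop:stab} for $U=B(e)$ and $g=z_e$. Choose $\tau\ge0$ with $\|u(\cdot,\tau)-z\|_\infty<\epsilon/2$. Since $u(\cdot,\tau)$ is uniformly continuous, there is a neighborhood $V$ of the identity in $O(N)$ such that
\[
|u(Qx,\tau)-z(x)|<\epsilon/2\qquad\text{for all }x\in\overline B,\ Q\in V.
\]
Fix $Q\in V$ and consider
\[
w(x,t):=u(Qx,\tau+t)-u(Q\sigma_ex,\tau+t).
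\]
Reflections generate $O(N)$, so by (F1) both $u(Qx,t)$ and $u(Q\sigma_ex,t)$ solve the equation and the boundary condition in \eqref{P}. By Lemma~\ref{lem:comp}(a), and since $\cP$ does not depend on $t$, the function $w$ is a supersolution. It vanishes on $\partial B(e)\times[0,\infty)$, and $w(\cdot,0)\ge z_e-\epsilon$. Proposition~\ref{prop:stab} now shows that every $\tilde z\in\omega(u)$ satisfies
\[
\tilde z(Qx)\ge\tilde z(Q\sigma_ex)=\tilde z(\sigma_{Qe}Qx)\qquad\text{for all }x\in B(e).
\]
As $Q$ maps $B(e)$ onto $B(Qe)$, this means that $Qe\in\cM$. The vectors $Qe$ with $Q\in V$ form a neighborhood of $e$ in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:geo} to $\cU=\omega(u)$, for which $M=\cM$. Hypothesis (i) follows from (U1) and Lemma~\ref{lem:open} with $z=u(\cdot,0)$. Hypothesis (ii) follows from Lemma~\ref{lem:open} with $z\in\omega(u)$.
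\end{proof}

\end{document}
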